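# Flexibility and rigidity of conformally round spheres with CMC Zoll families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junior and Miranda asked whether a metric on $\mathbb S^n$ that is conformal to the round one and carries a Zoll family of hyperspheres of constant mean curvature $h>0$ must have constant curvature. We show that the answer is negative for every $n\ge2$ and every $h>0$, even arbitrarily close to the round metric. Hence the volume normalization in their local rigidity theorem cannot be dropped for any $h$. Keeping that normalization, we prove local rigidity for all $h$ outside a set of Hausdorff dimension zero. This holds in every dimension, provided that for $n\ge4$ one member of the family has Morse index one.

## 1. Introduction

Zoll [Zol] found non-round two-spheres all of whose geodesics are closed, and Guillemin [Gui] showed that such metrics are abundant near the round one. Ambrozio, Marques and Neves [AMN] proved an analogue for minimal hyperspheres in $\mathbb S^n$. For nonzero curvature, Bryant asked whether a surface on which all curves of one fixed geodesic curvature are closed has constant Gauss curvature. Partial positive answers appear in [Hrs, AB]. The exotic Zoll magnetic systems of [ABB, BP] do not decide the question, because their magnetic function is allowed to vary.

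Following Junior and Miranda [JM], we write $g\in\mathcal Z_h$ if $(\mathbb S^n,g)$ carries an *$h$-Zoll family*. This is a smooth family $\{\Sigma_\sigma\}_{\sigma\in\mathbb S^n}$ of embedded oriented hyperspheres of constant mean curvature (CMC) $h$, such that each oriented tangent hyperplane is tangent to exactly one member, which depends on it in a $C^3$ way. They proposed the following problem.

**Question.** Let $n\ge2$ and $h>0$. Is every metric $e^{2\rho}\mathrm{can}\in\mathcal Z_h$ round, up to isometry and homothety?

Their main theorem [JM, Theorem A] gives a positive answer when $n\in\{2,3\}$, $h$ lies in a set of full measure, and the metric is close to $\mathrm{can}$ and has the same volume. We answer the question for all $n$ and $h$.

**Theorem A.** *Let $n\ge2$ and $h>0$. Every neighborhood of $\mathrm{can}$ in the smooth topology contains a metric $e^{2\rho}\mathrm{can}\in\mathcal Z_h$ of non-constant scalar curvature. The function $\rho$ can be taken invariant under $O(n)\times O(1)$, and all members of the Zoll family have Morse index one.*

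The Morse index is the number of negative eigenvalues of $-\Delta-|A|^2-\mathrm{Ric}(N,N)$. The conformal factors in Theorem A are even, whereas even factors are locally rigid in the minimal settings of [AMN, Theorem B] and [JM, Theorem B]. The proof is the same in all dimensions and does not use the first integral that is available on surfaces of revolution.

Our second result strengthens [JM, Theorem A].

**Theorem B.** *Let $n\ge2$. There is a set $\mathcal L_n\subset(0,\infty)$ of Hausdorff dimension zero such that, for each $h\notin\mathcal L_n$, some smooth neighborhood $\mathcal V_h$ of $\mathrm{can}$ in its conformal class has the following property. Let $g\in\mathcal V_h\cap\mathcal Z_h$ have the volume of $\mathrm{can}$. If $n\ge4$, assume that one member of the Zoll family has Morse index one. Then $g=\varphi^*\mathrm{can}$ for a conformal diffeomorphism $\varphi$.*

By Theorem A, the volume hypothesis cannot be removed for any $n$ or $h$. Rescaling the examples also shows that no single neighborhood serves for a whole interval of values of $h$.

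Two points remain open. We do not decide whether rigidity with normalized volume fails for some $h\in\mathcal L_n$. Nor do we remove the index hypothesis, which takes the place of a uniqueness theorem for Zoll families in dimensions $n\ge4$ (see [JM, Mar]).

The examples bifurcate from a radius at which the Funk–Radon transform of [JM] has a kernel. The scheme is that of Crandall and Rabinowitz [CR], but small divisors force us to use the Nash–Moser theorem [Ham]. We simplify the linearized operator by changes of variables and multiplications, as Plotnikov and Toland [PT] did for water waves, and we use Herman's device of conjugating a circle map up to a translation [Her]. Theorem B uses Kiyohara's interpolation argument [Kiy], as do [AMN, JM]. Other borrowed ideas are credited where they occur.

**Organization of the paper.** Section 2 reduces the Zoll condition to a scalar equation. Section 3.1 states three propositions and deduces both theorems. Sections 3.2 and 3.3 treat the linearized operator and the quadratic term. The appendices contain the required facts on zeros of Gegenbauer polynomials.

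## 2. Graphical perturbations

### 2.1. Notation

Put $m=n-1$, $\nu=m/2$, $\lambda_l=l(l+m)$, and $h(r)=m\cot r$ for $0<r<\pi/2$. Let $\mathcal H^l$ be the space of spherical harmonics of degree $l$, and let $\|f\|_s^2=\sum(1+l)^{2s}\|f_l\|_{L^2}^2$.

Fix a pole $e$, with stabilizer $O(n)$. A function is *zonal* if it depends only on $\langle x,e\rangle$. Let $P_l=C_l^\nu/C_l^\nu(1)$ be the normalized Gegenbauer polynomial, $Y_l(x)=P_l(\langle x,e\rangle)$, and $z_l(\theta)=P_l(\cos\theta)$. Then
$$z_l''+m\cot\theta\,z_l'+\lambda_lz_l=0.\tag{1}$$

Let $\mathcal U=\{(\sigma,v)\}$ be the unit tangent bundle of $\mathbb S^n$, let $\mathbb E$ denote the average over $v$, and put $X_\theta(\sigma,v)=\cos\theta\,\sigma+\sin\theta\,v$. Define
$$M_rf=\mathbb E[f\circ X_r],\qquad B_rf=\int_0^r\frac{\sin^m\theta}{\sin^mr}M_\theta f\,d\theta,\qquad R_r=mM_r-nh(r)B_r.$$
Up to a factor, $R_r$ is the Funk–Radon transform of [JM]. On $\mathcal H^l$, $l\ge1$, we have $M_r=z_l(r)$ and $B_r=-z_l'(r)/\lambda_l$. So $R_r$ acts there by
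$$\mu_l(r)=mz_l+\frac{nm\cot r}{\lambda_l}z_l'=\frac m{\lambda_l}(\cot r\,z_l'-z_l'')=-\frac{m\sin^2r}{\lambda_l}P_l''(\cos r).\tag{2}$$
On constants it acts by a number $\mu_0(r)>0$, since $n\cos r\int_0^r\sin^m\theta\,d\theta<\sin^nr$. For $l\ge2$, let $Z_l$ be the zero set of $\mu_l$ in $(0,\pi/2)$.

We use Hamilton's smooth tame maps [Ham, Part II]. They are closed under composition, and include products, composition of functions, inversion of diffeomorphisms and fiber integration. A family of maps is *uniformly* smooth tame if the maps are defined on balls of a fixed radius in a fixed norm, and their tame estimates, and those of all derivatives, do not depend on the index.

**Nash–Moser theorem.** *Let $G_j$ be uniformly smooth tame maps between tame spaces, defined on balls about a bounded family of points $u_j$. Suppose that $DG_j(u)$ is invertible throughout these balls, with uniformly tame inverses. Then the $G_j$ have uniformly smooth tame local inverses, defined on balls of a fixed radius about $G_j(u_j)$ and sending $G_j(u_j)$ to $u_j$.*

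This is [Ham, Theorem III.1.1.1], applied to the induced map of the tame spaces of bounded families, with norms $\sup_j\|\cdot\|_s$.

### 2.2. The reduced area functional

For small $\psi\in C^\infty(\mathcal U)$, let $\Sigma_\sigma=\partial\Omega_\sigma$ be the radial graph $v\mapsto X_{r+\psi(\sigma,v)}(\sigma,v)$, where $\sigma\in\Omega_\sigma$. The map sending $(\sigma,v)$ to the oriented tangent hyperplane of this graph is a diffeomorphism for $\psi=0$, hence also for $C^2$-small $\psi$. So the graphs form a Zoll family as soon as they have a common constant mean curvature.

For $g=e^{2\rho}\mathrm{can}$ set
$$\mathcal A(r,\rho,\psi)(\sigma)=\frac{\mathrm{area}_g\Sigma_\sigma-h(r)\,\mathrm{vol}_g\Omega_\sigma}{|\mathbb S^m|\sin^mr}.$$
Then $D_\psi\mathcal A[\dot\psi]=\mathbb E[\mathscr H\dot\psi]$, where $\mathscr H=(H_g-h(r))e^{n\rho}\sin^m(r+\psi)/\sin^mr$. The linearization of $\mathscr H$ at $\rho=\psi=0$ is
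$$(f,\dot\psi)\longmapsto\frac{\mathcal J\dot\psi}{\sin^2r}+m(\partial_\theta-\cot r)(f\circ X_\theta)\big|_{\theta=r},\qquad\mathcal J=-\Delta_v-m.\tag{3}$$
The kernel of $\mathcal J$ consists of the functions linear in $v$. We need a tame version of White's reduction [Whi].

**Lemma 2.2.1.** *Near any point $(r_0,0)$ there is a smooth tame, $O(n+1)$-equivariant map $(r,\rho)\mapsto\psi$ with $\psi(r,0)=0$, such that $\psi\perp\ker\mathcal J$ and $\mathscr H\in\ker\mathcal J$ on every fiber. Put $a(r,\rho)=\mathcal A(r,\rho,\psi(r,\rho))$. Then:*

1. *$\Sigma_\sigma$ has constant mean curvature $h(r)$ if and only if $\sigma$ is a critical point of $a(r,\rho)$.*
2. *Every $h(r)$-CMC hypersurface in a fixed $C^3$-neighborhood of the round spheres of radius $r$ is one of the $\Sigma_\sigma$.*
3. *We have*
$$D_\rho a[f](\sigma)=\frac1{|\mathbb S^m|\sin^mr}\Big(m\int_{\Sigma_\sigma}f\,dA_g-nh(r)\int_{\Omega_\sigma}f\,dV_g\Big).\tag{4}$$

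*Proof.* Let $\pi^\perp$ be the fiberwise projection onto $(\ker\mathcal J)^\perp$. The $\psi$-derivative of $\sin^2r\,\pi^\perp\mathscr H$ is $\mathcal J+\pi^\perp P$, where $P$ is a second order operator along the fibers with small coefficients. Thus $I+\pi^\perp P\mathcal J^{-1}$ is invertible on $L^2$. The rotation fields span $T\mathcal U$ and commute with $\mathcal J$ and $\pi^\perp$. Differentiating along them and interpolating gives tame estimates for the inverse. The Nash–Moser theorem, applied to $(r,\rho,\psi)\mapsto(r,\rho,\pi^\perp\mathscr H)$, now gives $\psi$. On each fiber it is the only $C^{2,\alpha}$-small solution, by the usual implicit function theorem. This gives equivariance.

Move $\sigma$ with velocity $\xi$, and write the moving sphere as a graph about the initial center. Its radial velocity is $\langle\xi,v\rangle+O(\|\psi\|_{C^1}|\xi|)$, and $da(\xi)$ is the pairing of this function with $\mathscr H\in\ker\mathcal J$. This proves item 1.

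A hypersurface as in item 2 is a graph about every nearby center. The linear part of the graph function is a vector field in the center, and it has a nondegenerate zero when the hypersurface is round. That zero persists, and uniqueness gives item 2.

Finally, $\mathbb E[\mathscr H\,D_\rho\psi[f]]=0$ by orthogonality, which gives (4). ∎

In particular $D_\rho a(r,0)=R_r$, and $g\in\mathcal Z_{h(r)}$ whenever $a(r,\rho)$ is constant.

### 2.3. Representation of Zoll families

The next lemma rests on near equality in Reilly's eigenvalue inequality. Grosjean and Roth [GR] used this idea for stable hypersurfaces.

**Lemma 2.3.1.** *Let $\rho_j\to0$ smoothly. Let $\Sigma_j=\partial\Omega_j$ be closed connected embedded hypersurfaces with mean curvature $h(r)$ and index one for $g_j=e^{2\rho_j}\mathrm{can}$. Then a subsequence converges smoothly, with multiplicity one, to a round sphere of radius $r$.*

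*Proof.* In this proof $c=\cos r$, $s=\sin r$, and $\mathrm{av}$ is the round average over $\Sigma_j$. Let $N$ be the round outward normal. The round mean curvature is $H=e^{\rho_j}h(r)-m\partial_N\rho_j$, so
$$\Delta x=-mx-HN=-\tfrac ms(sx+cN)+o(1).\tag{5}$$
Let $b$ be the $g_j$-mean of $x$ weighted by the first Jacobi eigenfunction. The second variation is nonnegative on the components of $x-b$. Since $|A|^2+\mathrm{Ric}(N,N)\ge m/s^2-o(1)$, we obtain $\mathrm{av}|x-b|^2\le s^2+o(1)$.

Pairing (5) with $x-b$ gives $\mathrm{av}\langle x-b,sx+cN\rangle=s+o(1)$. Hence $\mathrm{av}|x-b-s(sx+cN)|^2\to0$. Thus, along a subsequence, the unit vector $W=cx-sN$ satisfies $\mathrm{av}|W-p|^2\to0$ for some $p\in\mathbb S^n$.

Now $\int_{\Sigma_j}N=-n\int_{\Omega_j}x$ and $N=c(sx+cN)-sW$. Integrating (5), we get
$$n\int_{\Omega_j}x=(sp+o(1))\,|\Sigma_j|.\tag{6}$$
So the areas are bounded above. By the monotonicity formula they are also bounded below.

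Since $\langle x,W\rangle=c$, we have $\int_{\Sigma_j}(\langle x,p\rangle-c)^2\to0$. By monotonicity again, $\Sigma_j$ lies in shrinking neighborhoods of $S=\{\langle x,p\rangle=c\}$. Therefore a subsequence of $\Omega_j$ converges in measure to a union of components of $\mathbb S^n\setminus S$. By (6), the limit is the ball about $p$, and $|\Sigma_j|\to|\mathbb S^m|s^m=|S|$. Hence $\Sigma_j\to S$ as varifolds, with multiplicity one. Allard's theorem [All] and Schauder estimates finish the proof. ∎

**Proposition 2.3.2.** *Fix $r$, and let $\rho$ be sufficiently small in the smooth topology. Suppose that $e^{2\rho}\mathrm{can}$ has an $h(r)$-Zoll family, with a member of index one if $n\ge4$. Then $a(r,\rho)$ is constant.*

*Proof.* Consider the members of the family that are among the graphs $\Sigma_\sigma$. They form a closed set, which is also open by Lemma 2.2.1.

For $n\ge4$ this set is nonempty by Lemma 2.3.1. For $n\le3$ we argue as in [JM]. A critical point of $a$ gives a CMC sphere. It belongs to the family by uniqueness for ODEs if $n=2$. If $n=3$, it does so by the theorem of Gálvez and Mira [GM, Theorem 2.4] that a transitive family of $h$-CMC surfaces contains every $h$-CMC sphere.

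So all members are graphs $\Sigma_\sigma$. Both families meet each oriented hyperplane exactly once, so they coincide. Hence every $\sigma$ is a critical point of $a$. ∎

## 3. Conformal flexibility and rigidity

### 3.1. Motivation and main arguments

#### 3.1.1. Rigidity

Let $\mathcal L_n$ be the set of values $h(r)$ such that $\inf_{l\ge2}l^d|\mu_l(r)|=0$ for every $d$.

*Proof of Theorem B.* Suppose that $h(r)\in\mathcal L_n$, and fix $N$. By Lemma B.1, either $r\in\bigcup Z_l$, or $\mathrm{dist}(r,Z_l)<l^{-N}$ for infinitely many $l$. As $\#Z_l\le l$, such radii form a set of Hausdorff dimension at most $2/N$. So $\mathcal L_n$ has dimension zero.

Now assume that $|\mu_l(r)|\ge cl^{-d}$ for all $l\ge2$. The conformal factors of conformal maps are tangent to $\mathcal H^1$ at the identity. By the implicit function theorem, after pulling back by a conformal map near the identity we may assume $\rho\perp\mathcal H^1$. The volume condition shows that the mean of $\rho$ is $O(\|\rho\|_{C^0}^2)$.

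By Proposition 2.3.2 and Taylor's formula, the nonconstant part of $R_r\rho$ has $L^2$-norm $O(\|\rho\|_s^2)$, for some fixed $s$. Hence
$$\|\rho\|_{-d}\le C\|\rho\|_s^2\le C\|\rho\|_{-d}\|\rho\|_{2s+d}.$$
For small $\rho$ this forces $\rho=0$. ∎

#### 3.1.2. Flexibility

Let $\mathcal F$ be the space of smooth even zonal functions, spanned by the $Y_l$ with $l$ even. Let $\gamma$ be a unit speed great circle with $\gamma(0)=e$.

For $\rho\in\mathcal F$, each sphere $\Sigma_{\gamma(\theta)}$ meets $\gamma$ in two points. Sending one to the other defines a circle diffeomorphism, whose rotation angle governs the small divisors. We will fix this angle at a well chosen value $2\omega$ and let $r$ depend on $\rho$.

The quadratic coefficient of the resulting equation is as follows. For even $k$, let $b_k(r)$ be the $Y_k$-coefficient of $\frac12D_\rho^2a(r,0)(Y_k,Y_k)$. Let $\kappa_k(r)$ be the mean of $D_\rho\psi(r,0)[Y_k]$ along $(\gamma,\gamma')$. Define the *twist*
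$$\mathfrak t_k(r)=b_k(r)-\kappa_k(r)\mu_k'(r).$$

**Proposition 3.1.1.** *Every open subinterval of $(0,\pi/2)$ contains a point $r_0$ such that, for some even $k\ge4$:*

- (a) *$\mu_k(r_0)=0$, and $\mu_l(r_0)\ne0$ for all other even $l$;*
- (b) *$\mu_k'(r_0)\ne0$ and $\mathfrak t_k(r_0)\ne0$;*
- (c) *there are $c,d>0$ with $|r_0/\pi-p/q|\ge cq^{-d}$ for all rationals $p/q$.*

**Proposition 3.1.2.** *For such $r_0$ and $k$, there are $c_0,d_0>0$ and numbers $\omega_j=r_0+\epsilon_j$, with $0\ne\epsilon_j\to0$, such that*
$$|\sin q\omega_j|\ge c_0q^{-d_0}\qquad(q\ge1),\tag{7}$$
$$|\mu_l(\omega_j)|\ge j\,|\epsilon_j|\,(1+l)^{-\nu-1}\qquad(l\text{ even},\ l\ne k).\tag{8}$$

**Proposition 3.1.3.** *For $\omega$ near $r_0$ satisfying (7), there are uniformly smooth tame functions $r_\omega$, defined near $0\in\mathcal F$, with $r_\omega(0)=\omega$ and $Dr_\omega(0)Y_k=-\kappa_k(\omega)$, that have the following property. Put*
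$$F_\omega(\rho)=a(r_\omega(\rho),\rho)-a(r_\omega(\rho),0)\in\mathcal F.$$
*There are invertible operators $S_1(\rho),S_2(\rho)$ on $\mathcal F$, uniformly smooth tame together with their inverses and equal to $I$ at $\rho=0$, such that $S_1\,DF_\omega(\rho)\,S_2=R_\omega+T$ and*
$$\|Tf\|_{s+\nu+1}\le C\|\rho\|_{s_0}\|f\|_s+C_s\|\rho\|_{s+s_0}\|f\|_{s_0}\qquad(s\ge s_0).\tag{9}$$
*Here $s_0$, $C$ and $C_s$ do not depend on $\omega$, and $C$ does not depend on $s$.*

These are proved in Section 3.3, Appendix B and Section 3.2, respectively.

*Proof of Theorem A.* Choose $r_0$ and $k$ as in Proposition 3.1.1, with $h(r_0)$ as close to $h$ as desired. Write $Y=Y_k$, $\mu'=\mu_k'(r_0)$ and $\mathfrak t=\mathfrak t_k(r_0)$, and let $\Pi$ be the orthogonal projection onto $\mathbb RY$. We abbreviate $\epsilon=\epsilon_j$, $F=F_{\omega_j}$ and $R=R_{\omega_j}$, and take $j$ large. Note that $F(0)=0$ and $DF(0)=R$.

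*Step 1: rescaling.* Define
$$G_j(u)=\epsilon^{-1}R^{-1}F(\epsilon u)=u+\epsilon R^{-1}Q_j(u),\qquad Q_j(u)=\int_0^1(1-t)D^2F(t\epsilon u)(u,u)\,dt.$$
By (8), $\epsilon R^{-1}\to\Pi/\mu'$ in the norm of operators $H^{s+\nu+1}\to H^s$ on even zonal functions, for every $s$. So the $G_j$ are uniformly smooth tame. By the definition of the twist, $\frac12\Pi D^2F(0)(Y,Y)\to\mathfrak tY$. Therefore
$$G_j(u_*)\to0\ \text{ smoothly},\qquad\text{where }u_*=-(\mu'/\mathfrak t)\,Y\ne0.$$

*Step 2: the derivative.* We claim that $\epsilon DF(\epsilon u)^{-1}$ exists and is uniformly tame on a fixed ball $\|u-u_*\|_{s_1}<\delta$, where $s_1\ge2s_0$ is large and $\delta$ is small. It suffices to prove this with $R+T$ in place of $DF(\epsilon u)$.

We have $DF(\epsilon u)=R+\epsilon DQ_j(u)$, and $S_i-I=O(\epsilon)$ with a fixed loss of derivatives. Moreover $\Pi R=R\Pi=\mu_k(\omega_j)\Pi=O(\epsilon)$, so $\Pi S_1RS_2Y=\mu_k(\omega_j)Y+O(\epsilon^2)$. Since $\Pi DQ_j(u_*)Y\to-2\mu'Y$, we get
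$$\Pi(R+T)Y=\ell Y,\qquad\ell=\epsilon\big(-\mu'+O(\delta)+o(1)\big).$$
Fix $\delta$ so that $|\ell|\ge|\epsilon\mu'|/2$.

The operator $D=R+\Pi T$ is triangular. The equation $Df=f_0$ is solved by
$$f^\perp=R^{-1}(I-\Pi)f_0,\qquad\Pi f=\ell^{-1}\Pi(f_0-Tf^\perp),$$
where $f^\perp=(I-\Pi)f$. Hence $\epsilon D^{-1}$ is uniformly tame. By (8) and (9), the operator $K=D^{-1}(I-\Pi)T$ satisfies
$$\|Kf\|_s\le j^{-1}\big(C\|f\|_s+C_s(1+\|u\|_{s+s_0})\|f\|_{s_0}\big),$$
with $C$ independent of $s$. For large $j$ we have $C/j\le\frac12$ and $\|Kf\|_{s_0}\le\frac12\|f\|_{s_0}$. By induction,
$$\|K^if\|_s\le2^{-i}\big(\|f\|_s+2iC_s(1+\|u\|_{s+s_0})\|f\|_{s_0}\big).$$
Thus the series $(R+T)^{-1}=\sum_i(-K)^iD^{-1}$ converges in every norm, and the claim follows.

*Step 3: conclusion.* By the claim, the operators
$$DG_j(u)^{-1}=DF(\epsilon u)^{-1}R=I-\epsilon DF(\epsilon u)^{-1}DQ_j(u)$$
are uniformly tame. The Nash–Moser theorem gives $u_j\to u_*$ with $G_j(u_j)=0$.

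Put $\rho_j=\epsilon_ju_j$ and $r_j=r_{\omega_j}(\rho_j)$. Then $a(r_j,\rho_j)$ is constant, so $e^{2\rho_j}\mathrm{can}\in\mathcal Z_{h(r_j)}$. The scalar curvature of this metric is
$$nm+2m(\lambda_k-n)\epsilon_ju_*+o(\epsilon_j),$$
which is not constant.

The Jacobi operator of each member is close to the round one, which has index one and nullity $n$. The family supplies $n$ independent Jacobi fields, so the index remains one.

Finally $r_j\to r_0$, and the metrics $(h(r_j)/h)^2e^{2\rho_j}\mathrm{can}\in\mathcal Z_h$ converge smoothly to $(h(r_0)/h)^2\mathrm{can}$. This is as close to $\mathrm{can}$ as we wish. ∎

### 3.2. The perturbed Funk–Radon transform

In this section "invariant" means $O(n)$-invariant, and $\omega$ stays near $r_0$. We use three identifications.

First, restriction to $\gamma$ is a tame isomorphism from zonal functions onto even functions on the circle. Indeed, $\cos q\theta$ extends to a polynomial of degree $q$ that is bounded by $1$.

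Second, let $O\in O(n+1)$ have first columns $\sigma,v$. Then $O^{-1}e=(\tau,\eta,\zeta)$, with $\tau=\langle\sigma,e\rangle$, $\eta=\langle v,e\rangle$ and $\zeta\in\mathbb R^m$. Lifting to the group tamely identifies invariant functions on $\mathcal U$ with functions on $\mathbb S^n=\{(\tau,\eta,\zeta)\}$ that are radial in $\zeta$. Under this identification, $\mathbb E$ is the conditional expectation given $\tau$. The set $\Gamma=\{\zeta=0\}$ corresponds to the $O(n)$-orbit of the curve $(\gamma,\gamma')$.

Third, if such a function $w$ vanishes on $\Gamma$, then $w/|\zeta|^2$ is smooth and depends tamely on $w$. This follows, in tubular coordinates about $\Gamma$, from
$$w(\zeta)=|\zeta|^2\int_0^1\!\!\int_0^1(\Delta_\zeta w)(t_1t_2\zeta)\,t_1t_2^{m-1}\,dt_1dt_2.$$

For invariant $w$ and zonal $f$, put $M^wf=\mathbb E[w\cdot f\circ X_\omega]$.

**Lemma 3.2.1.** *Let $W$ and $\varphi$ be invariant, with $\varphi$ small and zero on $\Gamma$. Then there is an invariant $w$ such that $\mathbb E[W\cdot f\circ X_{\omega+\varphi}]=M^wf$ for all zonal $f$. The weight $w$ is smooth tame in $(\varphi,W)$, and $w=W$ when $\varphi=0$.*

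*Proof.* Define $\tilde\eta$ by
$$\tau\cos\omega+\tilde\eta\sin\omega=\tau\cos(\omega+\varphi)+\eta\sin(\omega+\varphi).$$
Then $\tilde\eta=\eta$ on $\Gamma$. So $1-\tau^2-\tilde\eta^2=q|\zeta|^2$, with $q$ smooth and close to $1$. The map $\Theta=(\tau,\tilde\eta,\sqrt q\,\zeta)$ is a diffeomorphism of $\mathbb S^n$ that preserves $\tau$, and $f\circ X_{\omega+\varphi}=(f\circ X_\omega)\circ\Theta$. Define $w$ by $w\,dV=\Theta_*(W\,dV)$. ∎

For an operator $T$ on zonal functions, with matrix $T_{ll'}$ in the basis $Y_l/\|Y_l\|_0$, set
$$|T|_s=\sum_{d\ge0}(1+d)^s\sup_{|l-l'|=d}(1+l)^{\nu+1}|T_{ll'}|.$$
Since $(1+l)^s\le2(1+l')^s+C_s(1+|l-l'|)^s$, we have
$$\|Tf\|_{s+\nu+1}\le C|T|_0\|f\|_s+C_s|T|_s\|f\|_0,\tag{10}$$
with $C$ independent of $s$.

**Lemma 3.2.2.** *If $w$ is invariant and vanishes on $\Gamma$, then $|M^w|_s\le C_s\|w\|_{s+s_0}$ for some $s_0=s_0(n)$.*

*Proof.* Let $t=\tau\cos\omega+\eta\sin\omega$, and let $\mathsf x$ be multiplication by $\langle x,e\rangle$. Then $M^{\tau w}=\mathsf xM^w$ and $M^{tw}=M^w\mathsf x$. From $\sin^2\omega\,|\zeta|^2=\sin^2\omega-\tau^2-t^2+2\tau t\cos\omega$ we get
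$$\sin^2\omega\,M^{|\zeta|^2}=\sin^2\omega\,M_\omega-\mathsf x^2M_\omega-M_\omega\mathsf x^2+2\cos\omega\,\mathsf xM_\omega\mathsf x.$$
The only nonzero entries of $\mathsf x$ are $\mathsf x_{l,l\pm1}=\frac12+O(1/l)$. Darboux's formula [Sze, Theorem 8.21.8] reads
$$z_l(\omega)=c(\omega)\,l^{-\nu}\cos\big((l+\nu)\omega-\nu\pi/2\big)+O(l^{-\nu-1}).$$
Hence $\delta_l=z_{l+1}+z_{l-1}-2\cos\omega\,z_l$ is $O(l^{-\nu-1})$. Up to errors of that order, the entries $(l,l)$ and $(l\mp1,l\pm1)$ of the operator above are $\frac12\cos\omega\,\delta_l$ and $-\frac14\delta_l$. The other entries vanish. So $M^{|\zeta|^2}$ is bounded from $L^2$ to $H^{\nu+1}$.

Next let $q$ be a polynomial of degree at most $d$ in $(\tau,t)$, bounded by $1$ on the filled ellipse over which $(\tau,t)$ ranges. Put $N=n+4$. By Markov's inequality, the $C^N$ norm of $q$ on the ellipse is $O((1+d)^{2N})$. Extend $q$ to a $2\pi$-periodic function of $(\tau,t)$ with a comparable norm, and expand it in a Fourier series. This gives
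$$M^{q|\zeta|^2}=\sum_{\alpha,\beta\in\mathbb Z}\hat q_{\alpha\beta}\,e^{i\alpha\mathsf x}M^{|\zeta|^2}e^{i\beta\mathsf x}.$$
The operator $e^{i\alpha\mathsf x}$ is unitary on $L^2$, and has norm $O((1+|\alpha|)^{n})$ on $H^{\nu+1}$. So $M^{q|\zeta|^2}:L^2\to H^{\nu+1}$ has norm $O((1+d)^{2N})$. Its entries vanish for $|l-l'|>d+2$, because $\mathsf x$ is tridiagonal. Therefore
$$|M^{q|\zeta|^2}|_s\le C_s(1+d)^{s+2N+1}.$$

Finally, expand $w/|\zeta|^2=\sum q_d$ in spherical harmonics. Each $q_d$ is radial in $\zeta$, so it is a polynomial of degree at most $d$ in $(\tau,t)$. Also $\sup|q_d|\le C_s(1+d)^{-s}\|w\|_{s+C(n)}$ for all $s$. Summing over $d$ proves the lemma. ∎

*Proof of Proposition 3.1.3.* Let $\mathcal P$ be the space of smooth $\pi$-periodic functions, and let $\mathcal P^+$ and $\mathcal P^-$ be its even and odd parts. Each of the pairs
$$\{\sin q\theta,\ \sin q(\theta+\omega)\},\qquad\{\cos q\theta,\ \cos q(\theta+\omega)\}$$
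is a basis of the $q$-th Fourier space, with determinant $\pm\sin q\omega$. By (7) we obtain the following.

$(*)$ For either sign, a function in $\mathcal P$ of mean zero is uniquely of the form $U+V(\cdot+\omega)$, with $U,V\in\mathcal P^\pm$ of mean zero. The solution operators are uniformly tame.

*Step 1: the function $r_\omega$.* For $\phi,\chi\in\mathrm{id}+\mathcal P^-$ near the identity and $c\in\mathbb R$, put $\Psi(\phi,\chi,c)=\phi\circ(\chi^{-1}+\omega)+c$. Its derivative satisfies
$$\frac{D\Psi[\dot\phi,\dot\chi,\dot c]\circ\chi}{\phi'(\cdot+\omega)}=\frac{\dot\phi}{\phi'}(\cdot+\omega)-\frac{\dot\chi}{\chi'}+\frac{\dot c}{\phi'(\cdot+\omega)}.$$
Taking means determines $\dot c$, and then $(*)$ determines $\dot\phi$ and $\dot\chi$. By the Nash–Moser theorem, $\Psi$ has a uniformly smooth tame local inverse. Apply this inverse to
$$x(\theta)=\theta+r+\psi(r,\rho)(\gamma(\theta),\gamma'(\theta)),$$
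which lies in $\mathrm{id}+\mathcal P$ because $\rho$ is even.

The resulting function $c(r,\rho)$ satisfies $c(r,0)=r-\omega$ and $D_\rho c(\omega,0)Y_k=\kappa_k(\omega)$. Define $r=r_\omega(\rho)$ by $c=0$. Then $r_\omega$ has the stated value and derivative at $0$, and
$$x(\chi(\theta))=\phi(\theta+\omega).\tag{11}$$

*Step 2: straightening.* Let $\hat\phi$ and $\hat\chi$ be the $O(n)$-equivariant diffeomorphisms of $\mathbb S^n$ that act on the polar angle by $\phi$ and $\chi$. They are smooth and depend tamely on $\phi$ and $\chi$, since $\cos\phi$ and $\sin\phi/\sin\theta$ are smooth even functions, and likewise for $\chi$.

The hypersurface $\hat\phi^{-1}(\Sigma_{\hat\chi(\sigma)})$ is a radial graph about $\sigma$, of radius $\omega+\varphi(\sigma,v)$. The function $\varphi$ is invariant, and by (11) it vanishes on $\Gamma$.

Change variables by $\hat\phi$ in (4). The area integral takes the form treated in Lemma 3.2.1. Split the volume integral into the round ball of radius $\omega$ and a signed shell. The shell term is an integral over $t\in[0,1]$ of expressions of that same form, with $t\varphi$ in place of $\varphi$. Hence
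$$\big(D_\rho a[f\circ\hat\phi^{-1}]\big)\circ\hat\chi=mM^wf-nh(\omega)B_\omega(w_0f).$$
Here $w$ is invariant and $w_0$ is zonal. Both are antipodally even, uniformly smooth tame in $\rho$, and equal to $1$ at $\rho=0$.

*Step 3: the weight.* Apply $(*)$, with even functions, to $\log w(\gamma,\gamma')$ minus its mean. This gives positive $p_1,p_2\in\mathcal F$, equal to $1$ at $\rho=0$, such that
$$\tilde w=p_1(\sigma)\,w\cdot(p_2\circ X_\omega)-1$$
vanishes on $\Gamma$. Put $S_1f=p_1\cdot(f\circ\hat\chi)$ and $S_2f=(p_2f)\circ\hat\phi^{-1}$. Then $S_1\,D_\rho a\,S_2=R_\omega+T_0$, where
$$T_0=mM^{\tilde w}-nh(\omega)\big((p_1-1)B_\omega w_0p_2+B_\omega(w_0p_2-1)\big).$$

The functions $\tilde w$, $p_1-1$ and $w_0p_2-1$ vanish at $\rho=0$. So their $H^s$ norms are at most $C_s\|\rho\|_{s+d}$, for a fixed $d$. The operator $B_\omega$ is diagonal with entries $O(l^{-\nu-1})$, by Darboux's formula for $P_l'$. Multiplication by a zonal function $p$ has entries at most $C_s(1+|l-l'|)^{-s}\|p\|_{s+n}$, because only harmonics of $p$ of degree at least $|l-l'|$ contribute. Together with Lemma 3.2.2, this gives $|T_0|_s\le C_s\|\rho\|_{s+s_0}$ for a larger $s_0$. By (10), $T_0$ satisfies (9).

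The remaining part of $T$ is the rank one operator
$$f\longmapsto\big(Dr_\omega(\rho)S_2f\big)\;S_1\partial_r\big(a(r,\rho)-a(r,0)\big).$$
After enlarging $s_0$, its first factor is $O(\|f\|_{s_0})$. Its second factor is uniformly smooth tame and vanishes at $\rho=0$. So it also satisfies (9). ∎

### 3.3. The quadratic term

Let $k\ge4$ be even, and write $z=z_k$ and $\lambda=\lambda_k$. By (1) and (2), at a point $r\in Z_k$ we have
$$z=-\frac{n\cot r}\lambda z',\qquad z''=\cot r\,z',\qquad\mu_k'=m\Big(1-\frac n\lambda\Big)z'\ne0.\tag{12}$$
The last quantity is nonzero because $z$ and $z'$ have no common zero.

Let $\bar z$ be the mean of $z$ over the circle, and let $I_k$ be the $Y_k$-coefficient of $Y_k^2$. Put $K=k/2$ and $\alpha_K=(\nu)_K/K!$. The generating function of $C_k^\nu$ and Dougall's linearization formula [AAR, Theorem 6.8.2] give
$$\bar z=\frac{\alpha_K^2}{C_k^\nu(1)},\qquad I_k=\frac{k+\nu}{3K+\nu}\,\frac{(2\nu)_{3K}}{(\nu)_{3K}}\,\frac{\alpha_K^3}{C_k^\nu(1)^2},\qquad C_k^\nu(1)=\frac{(2\nu)_k}{k!}.$$
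By Stirling's formula,
$$I_k/\bar z\longrightarrow(3/4)^{\nu-1}\qquad(k\to\infty).\tag{13}$$
Define
$$\Phi_1(r)=\int_0^r\sin^{m-2}\theta\;z'\,d\theta,\qquad\Phi_3(r)=\int_0^r\sin^{2m-2}\theta\,(z'^3-2zz'z'')\,d\theta,$$
and $\mathcal N(r)=\sin^mr\,z'(r)^2$.

**Lemma 3.3.1.** *At every $r\in Z_k$,*
$$\sin^{2m-2}r\;z'^2\,\mathfrak t_k=-\frac m2I_k\sin^{2m-2}r\;zz'^2-\frac{m^2}2I_k\Phi_3+m^2\Big(1-\frac n\lambda\Big)\bar z\,\mathcal N\,\Phi_1.\tag{14}$$

*Proof.* Let $f=Y_k\circ X_\theta$, a function of $(\theta,\sigma,v)$. The eigenvalue equation in polar coordinates is
$$\partial_\theta^2f+m\cot\theta\,\partial_\theta f+\Big(\lambda-\frac m{\sin^2\theta}\Big)f=\frac{\mathcal Jf}{\sin^2\theta}.$$
Differentiating (1) shows that $z'$ solves the same equation with right side zero. Therefore the function $V=\int_0^\theta\sin^{m-2}\theta\;z'f\,d\theta$ satisfies
$$\mathcal JV=\sin^m\theta\,(z'\partial_\theta f-z''f).$$
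By (12), at $\theta=r$ this equals $\sin^mr\,z'(\partial_\theta f-\cot r\,f)$. Comparing with (3), we see that $\dot\psi=D_\rho\psi(r,0)[Y_k]$ is given by
$$\dot\psi\equiv-\frac{m\sin^{2-m}r}{z'(r)}V(r)\pmod{\ker\mathcal J}.\tag{15}$$

An invariant function that is odd in $v$ has mean zero along $(\gamma,\gamma')$, by reflection. The mean of $f$ along this curve is $\bar z$ for every $\theta$. Hence
$$\kappa_k=-m\sin^{2-m}r\;\bar z\,\Phi_1/z'.$$
With (12), this accounts for the last term of (14).

Differentiating (4) gives
$$D_\rho^2a(r,0)(Y_k,Y_k)=\big(m^2M_r-n^2h(r)B_r\big)Y_k^2+m\,\mathbb E\big[\dot\psi\,(\partial_\theta f-\cot r\,f)\big].$$
On $\mathcal H^k$ we have $nh(r)B_r=mz(r)$. So the first term has $Y_k$-coefficient $-mI_kz(r)$. By (15), the second term is $-m^2\sin^{2-2m}r\;z'^{-2}\,\mathbb E[V\mathcal JV]$. Finally,
$$\partial_\theta\mathbb E[V\mathcal JV]=2\,\mathbb E[\partial_\theta V\,\mathcal JV]=\sin^{2m-2}\theta\;z'\big(z'\partial_\theta\mathbb E[f^2]-2z''\mathbb E[f^2]\big),$$
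and $\mathbb E[f^2]=M_\theta Y_k^2$ has $Y_k$-coefficient $I_kz(\theta)$. Thus $\mathbb E[V\mathcal JV]$ has $Y_k$-coefficient $I_k\Phi_3$, and (14) follows. ∎

**Lemma 3.3.2.** *Fix a compact subinterval of $(0,\pi/2)$. For large even $k$, the twist $\mathfrak t_k$ does not vanish at two consecutive points of $Z_k$ in this interval.*

*Proof.* Let $r_1<r_2$ be consecutive zeros, and write $[F]=F(r_2)-F(r_1)$. By Lemma B.1, $r_2-r_1=O(1/k)$. Put $A=k^{1-\nu}$.

The function $y=\sin^\nu\theta\,z$ satisfies $y''+Wy=0$, where $W=(k+\nu)^2-\nu(\nu-1)/\sin^2\theta$. So $\mathcal E=y'^2+Wy^2$ satisfies $\mathcal E'=O(k^{-2})\mathcal E$. Since $|P_k(0)|\asymp k^{-\nu}$, on our interval we get
$$\mathcal E\asymp A^2,\qquad z'=O(A),\qquad z=O(A/k).$$
By (12), at points of $Z_k$ we have $\mathcal E=\mathcal N\cdot(1+k^{-2}g_k)$, where the functions $g_k$ are bounded in $C^1$. Hence $|z'(r_i)|\asymp A$ and $[\mathcal N]=O(A^2k^{-3})$.

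Put $\Xi=\lambda^{-1}\sin^{2m-2}\theta\cot\theta\;z'^3$. By (12), $z'(r_1)$ and $z'(r_2)$ have opposite signs. So $|[\Xi]|\asymp A^3k^{-2}$.

Using (1), one checks that the functions
$$\sin^{m-2}\theta\Big(z+\frac{m-2}\lambda\cot\theta\,z'\Big),$$
$$\sin^{2m-2}\theta\Big(zz'^2+\frac43\lambda z^3+\cot\theta\Big(\frac{10m-22}{9\lambda}z'^3+\frac83(m-1)z^2z'\Big)\Big)$$
have derivatives $\Phi_1'+O(Ak^{-2})$ and $\Phi_3'+O(A^3k^{-2})$, respectively. Evaluating them at $r_1$ and $r_2$ by (12) gives
$$[\Phi_1]=-\frac3\lambda\big[\sin^{m-2}\theta\cot\theta\,z'\big]+O(Ak^{-3}),\qquad[\Phi_3]=\frac{m-31}9[\Xi]+O(A^3k^{-3}).$$

The standard bound $|z'|\le C\min(k^2\theta,A\theta^{-\nu})$ on $(0,\pi/2]$ [Sze, Theorem 7.32.2] gives $\Phi_1=O(Ak^{1/2})$. Consequently
$$[\mathcal N\Phi_1]=-3[\Xi]+O(A^3k^{-5/2}).$$
Also $[\sin^{2m-2}\theta\,zz'^2]=-n[\Xi]$. Substituting in (14) and using (13), we find
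$$\frac{[\sin^{2m-2}\theta\;z'^2\,\mathfrak t_k]}{\bar z\,[\Xi]}\longrightarrow\frac m{18}\Big((3/4)^{\nu-1}(9+40m-m^2)-54m\Big).$$
For $m\ge2$ the limit is negative, since $(3/4)^{\nu-1}\le1$ and $9+40m-m^2<54m$. For $m=1$ it equals $(32\sqrt3-54)/18\ne0$. ∎

*Proof of Proposition 3.1.1.* Take a large $k$ from Proposition A.1. By Lemma B.1, a fixed compact part of the given interval contains two consecutive points of $Z_k$. By Lemma 3.3.2 and (12), one of them, $r_0$, satisfies (b). It satisfies (a) by Proposition A.1.

The number $e^{ir_0}$ is algebraic, and $r_0/\pi$ is irrational. Baker's theorem [Bak, Theorem 3.1] says that a nonzero integer linear form in fixed logarithms of algebraic numbers, with coefficients at most $B\ge2$ in absolute value, has modulus at least $B^{-C}$. Applied to $q\,ir_0-p\,i\pi$, it gives (c). ∎

## Appendix A. Simple resonances

We combine Eisenstein's criterion with Skolem's idea of treating the degree as a $p$-adic variable. Kadets and Mangoubi [KM] use Skolem's idea for Legendre polynomials. See [Den, ND] for other recent results on common zeros.

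**Proposition A.1.** *There are arbitrarily large even $k$ such that $Z_k$ is disjoint from $\pi\mathbb Q$ and from every $Z_l$ with $l\ne k$ even.*

*Proof.* Let $\alpha=(n+3)/2$. Put $(\beta,x)=(\frac12,\cos^2r)$ if $n$ is even, and $(\beta,x)=(\alpha+\frac12,\sin^2r)$ if $n$ is odd. In both cases $2\beta$ is odd. The function $P_{2L+2}''(\cos r)$ is a nonzero multiple of $C_{2L}^\alpha(\cos r)$, and hence of
$$f_L(x)={}_2F_1(-L,L+\alpha;\beta;x)=\sum_ic_i(y_L)x^i,$$
where
$$y_b=b(b+\alpha),\qquad c_i(y)=\frac{\prod_{0\le b<i}(y_b-y)}{i!\,(\beta)_i}.$$
Note that $y_b-y_L=(b-L)(b+L+\alpha)$.

Let $p$ be a large prime, and let $v$ be a $p$-adic valuation on $\overline{\mathbb Q}$ with $v(p)=1$. Define $J$ by $2(\beta+J-1)=p$, and put $k=2J+2$.

*Irreducibility.* For $0\le b<J$, the number $2(b+J+\alpha)-p$ equals $2b+n+4$ if $n$ is even, and $2b+1$ if $n$ is odd. The first is even and less than $2p$, and the second is less than $p$. So neither is divisible by $p$. Thus $v(c_i(y_J))=0$ for $i<J$, while $v(c_J(y_J))=-1$. It follows that $f_J$ is irreducible, and that each root $x$ satisfies
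$$v(x)=1/J,\qquad v\big(c_J(y_J)x^J+1\big)>0.\tag{16}$$

*Irrationality.* Four times the sum of the roots of $f_J$ is $4Jp/(4J+n+1)$. The denominator equals $2p\pm(n+3)$, so it is prime to $p$, and it exceeds $4J$. Hence $4x$ is not an algebraic integer. Therefore $r/\pi$ is irrational.

*No common root.* Suppose that $f_L(x)=f_J(x)=0$ with $L\ne J$. Then
$$\sum_{i\ge1}d_ix^i=0,\qquad d_i=\frac{c_i(y_L)-c_i(y_J)}{y_L-y_J}\in\mathbb Q.\tag{17}$$
Clearly $v(d_i)\ge0$ for $i<J$.

Let $i=J+t$ with $t\ge1$. Then $c_i(y_J)=0$, and
$$d_i=-\frac{\prod_{0\le b<i,\ b\ne J}(b-L)(b+L+\alpha)}{i!\,(\beta)_i}.$$
The number $2J+\alpha$ is a unit, since twice it is congruent to $n+5$ or $-(n+1)$. So one of the omitted factors $J-L$ and $J+L+\alpha$ is a unit. The product from which that factor was omitted has valuation at least $v(i!)$. The other product contains $t-1$ consecutive factors, so its valuation is at least $v((t-1)!)$. Moreover
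$$v((\beta)_i)=1+v\big((p/2+1)_t\big)\le1+v((t-1)!)+\max_{1\le b\le t}v(p+2b).$$
Consequently
$$v(d_ix^i)\ge t/J-\max_{1\le b\le t}v(p+2b).$$
The maximum is zero for $t<p$, and at most $\log_p(3t)$ for $t\ge p$. As $J\le(p+1)/2$, the bound is $1/J$ for $t=1$ and exceeds $1/J$ for $t\ge2$.

Thus every term of (17) other than the $J$-th has positive valuation, and hence so does the $J$-th. Since $v(d_J)$ is an integer, $v(d_J)\ge0$. By (16), it follows that $c_J(y_L)x^J\equiv-1$ modulo the maximal ideal.

Now divide (17) by $x$ and reduce modulo the maximal ideal. Only two terms survive, those with
$$d_1=-\frac1\beta,\qquad d_{J+1}=-\frac{c_J(y_L)}{(J+1)(\beta+J)}.$$
They give $\beta\equiv(J+1)(\beta+J)\equiv2-\beta\pmod p$. This is impossible for large $p$, because $2\beta-2$ is a fixed odd integer. ∎

## Appendix B. Distance to the Gegenbauer zeros

The lower bound in the next lemma also appears in [JM, Appendix B].

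**Lemma B.1.** *On a compact subinterval of $(0,\pi/2)$ and for large $l$, the zeros of $\mu_l$ have spacing $(\pi+o(1))/l$, and*
$$|\mu_l(r)|\ge c\,l^{1-\nu}\,\mathrm{dist}(r,Z_l).$$
*For even $l$, put $Q=2l+m$. In the coordinate $x=\frac12-\frac r\pi$, each zero satisfies*
$$x=\frac PQ+\frac{c_1(x)}{Q^2}+O(Q^{-3}),\qquad c_1(x)=\frac2\pi(\nu+1)(\nu+2)\tan\pi x>0,\tag{18}$$
*for an integer $P$ which, together with $Q$, determines it.*

*Proof.* The function $y=\sin^{\nu+2}r\,P_l''(\cos r)$ solves $y''+W^2y=0$, where
$$W^2=(l+\nu)^2-\frac{(\nu+1)(\nu+2)}{\sin^2r}.$$
Write $y=\varrho\cos\vartheta$ and $y'=W\varrho\sin\vartheta$. Then $\vartheta'=-W+O(l^{-2})$ and $\varrho'/\varrho=O(l^{-2})$. The values of $P_l''$ and $P_l'''$ at $0$ give $|\varrho|\asymp l^{2-\nu}$. With (2), this proves the first two assertions.

For even $l$ we may take $\vartheta(\pi/2)=0$. Then
$$\vartheta(r)=\frac Q2\Big(\frac\pi2-r\Big)-\frac{(\nu+1)(\nu+2)}Q\cot r+O(Q^{-2}).$$
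Setting $\vartheta=P\pi/2$ gives (18). ∎

The following nested interval argument is in the spirit of Schmidt [Sch]. Numbers that stay away from Gegenbauer zeros are also studied in [BMS].

*Proof of Proposition 3.1.2.* Work in the coordinate $x$, and let $x_0$ correspond to $r_0$. Fix $M\ge1$ and a large integer $B$. Then let $\varepsilon>0$ be small, and put $\delta=M\varepsilon$. The constants $C$ below depend only on $n$ and $r_0$.

Call a closed interval *bad*, of *height* $Q$, if it has radius $\delta/Q^2$ and its center is one of the following:

- a reduced fraction with denominator $Q$;
- a zero of $\mu_l$, where $l\ne k$ is even and $Q=2l+m$.

Let $I_0=[x_0+\varepsilon,x_0+2\varepsilon]$. By (a) and (c) of Proposition 3.1.1, the least height of a bad interval meeting $I_0$ tends to infinity as $\varepsilon\to0$. So we may assume that all such intervals have length at most $\varepsilon/B$.

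We construct nested closed intervals $I_i$ of length $\varepsilon B^{-i}$, each disjoint from all bad intervals longer than $\varepsilon B^{-i-1}$. Given $I_{i-1}$, we must avoid the bad intervals that meet it and have length in $(\varepsilon B^{-i-1},\varepsilon B^{-i}]$. Their heights satisfy
$$N\le Q<N\sqrt B,\qquad N^2=2\delta B^i/\varepsilon,$$
and their centers lie within $4\delta B/N^2$ of each other. Distinct fractions of these heights differ by more than $1/(BN^2)$. So for small $\varepsilon$, at most one of these intervals is of the first kind.

For an interval of the second kind, the fraction $P/Q$ in (18) is within $C/Q^2$ of every point of $I_{i-1}$. So each dyadic range of $Q$ contributes a bounded number of values of $P/Q$, and there are at most $C\log B$ values in all. We claim that each value occurs only once.

Suppose that two centers $\xi$ and $\xi'$ have $P/Q=P'/Q'$ with $Q<Q'$, and let $p/q$ be this fraction in lowest terms. Then $Q'-Q\ge q$, so
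$$Q^{-2}-Q'^{-2}\ge\frac q{2Q^3}.$$
Also $q\to\infty$ as $\varepsilon\to0$, because $p/q\to x_0$. Hence (18) gives $|\xi-\xi'|\ge q/(CQ^3)$. On the other hand, $|\xi-\xi'|\le4\delta B^2/Q^2$. Therefore $q\le C\delta B^2Q$, and
$$\frac\delta{q^2}\ge\frac1{C\delta B^4Q^2}.$$
For small $\varepsilon$, the bad interval centered at $p/q$ then contains $I_{i-1}$. This contradicts the choice of $I_{i-1}$ and proves the claim.

Cut $I_{i-1}$ into $B$ equal parts. Each interval to be avoided meets at most three of them. If $B>3(1+C\log B)$, one part remains, and we take it as $I_i$.

The point $x\in\bigcap I_i$ lies in no bad interval. Let $\omega$ be the corresponding radius, so that $0<|\omega-r_0|\le2\pi\varepsilon$. Lemma B.1 for large $l$, and Proposition 3.1.1(a) for the remaining $l$, give
$$|\mu_l(\omega)|\ge cM|\omega-r_0|(1+l)^{-\nu-1}\qquad(l\text{ even},\ l\ne k).$$
Taking $M\ge j/c$ gives (8).

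Finally, $|x_0-p/q|\ge cq^{-d}$ by Proposition 3.1.1(c), with a smaller $c$. If $cq^{-d}\ge4\varepsilon$, then $|x-p/q|\ge cq^{-d}/2$. Otherwise $|x-p/q|\ge\varepsilon q^{-2}\ge cq^{-d-2}/4$. This gives (7), with constants independent of $j$. ∎
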